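# The effective potential of composite fields in weakly coupled QED in a uniform magnetic field beyond the ladder approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effective potential and the kinetic terms of the composite fields that break chiral symmetry in QED in a magnetic field are derived in the limit $\alpha\to0$, with photon screening and crossed diagrams included. The potential is single valued and has one minimum. The ratio of the condensate to $|eB|m_{dyn}$ grows as $\alpha^{-1-\tau_*}$, where $\tau_*>0$ is a pure number. The derivation requires the behavior of the parquet equation for the lowest Landau level at its singularity, and this equation is proved to develop a moving pole. The results are compared with those of the ladder approximation and of the Nambu-Jona-Lasinio model.

## I. Introduction

A constant magnetic field breaks chiral symmetry in massless QED however small the coupling is [1,2] (for a review see [3]). The effect is non-perturbative and yet occurs at weak coupling, so one may hope to describe it in a controlled way. Lee, McGraw, Ng and Shovkovy [4] calculated the effective potential of the order parameter in the quenched ladder approximation. They obtained a function with infinitely many branches and minima, and left the kinetic terms undetermined. It was later shown that photon screening cannot be neglected, and the improved rainbow approximation was argued to be reliable in a special gauge [5] (see also [6]). Ring contributions to the potential [7] and actions for the Nambu-Goldstone (NG) bosons [8] have also been studied, and a condensate has been observed on the lattice [9].

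For metals in a strong field, it has long been known that ladder and crossed diagrams carry the same logarithms and must be summed together [10,11]. Brazovskii [11] found a self-consistent asymptotic solution of the resulting parquet equation, the so-called moving pole. Numerical integration indicates that the flow reaches this solution [12,13], but we know of no proof. Tsai, Maslov and Glazman [14] observed that the long-range part of the Coulomb interaction almost drops out of the flow, so that a regime of power-law scaling precedes the instability.

Here we use these ideas to obtain the potential and the kinetic terms in unquenched QED. The result contains the potential of Ref. [4] as a truncation. It differs from both the ladder and the improved rainbow approximations by powers of $\alpha$, even when expressed through the physical fermion mass. The reduction of QED to the parquet equation is a renormalization group calculation, justified by power counting. The properties of this equation that we need are proved in the Appendix.

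We consider $N$ flavors, with $N$ fixed, and the fields $\sigma=\langle\bar\psi\psi\rangle$ and $\pi=\langle\bar\psi i\gamma_5\psi\rangle$. Their effective action is the Legendre transform of the functional $W$ defined by

$$
e^{iW}=\int d\psi\, d\bar\psi\, dA\,\exp\left[i\int d^4x\left({\cal L}+J_s\bar\psi\psi+J_p\bar\psi i\gamma_5\psi\right)\right]. \tag{1}
$$

The potential depends only on $\rho=\sqrt{\sigma^2+\pi^2}$, and a constant source acts as a bare mass $m_0$ [4,15]. In terms of the vacuum energy density ${\cal E}(m_0)$,

$$
V(\rho)={\cal E}+m_0\rho,\qquad \rho=-\frac{d{\cal E}}{dm_0},\qquad \frac{dV}{d\rho}=m_0 . \tag{2}
$$

As in Ref. [4], the coupling and the composite operators are defined with a cut-off of order $1/l$, where $l=|eB|^{-1/2}$.

## II. The effective potential for composite fields

We work in Euclidean space and set $l=1$ except in the final formulas. The longitudinal momentum is $k$, the transverse momenta are $p,q,r$, and

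$$
\lambda=\frac{\alpha}{\pi},\qquad t=\ln\frac1k,\qquad \tau=\lambda t,\qquad \int_q\equiv\int\frac{d^2q}{2\pi}.
$$

The infrared logarithms come from the lowest Landau level. There each flavor is a two-dimensional Dirac field with values in the space of guiding-center states. A photon acts on this space by the matrix $e^{-q^2/4}U_q$, where

$$
U_pU_q=e^{-ip\times q/2}\,U_{p+q},\qquad {\rm Tr}\,U_q=2\pi\delta^2(q).
$$

In the gauge of Ref. [5], and for $k$ above the fermion mass, the part of the screened propagator that couples to these fermions is

$$
D_{\mu\nu}=\frac{\delta^{\parallel}_{\mu\nu}}{k^2+q^2+M^2e^{-q^2/2}},\qquad M^2=2N\lambda . \tag{3}
$$

It connects right movers with left movers. For $k\ll M$ their interaction is proportional to $\lambda\int_qG(q)\,U_q\otimes U_{-q}$, with

$$
G(q)\big|_{\tau=0}=\frac{2e^{-q^2/2}}{q^2+M^2e^{-q^2/2}} . \tag{4}
$$

The normalization is such that one exchange multiplies the mass by $1+\tau\int_qG$, as in the gap equation of Refs. [4,5].

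Two one-loop diagrams renormalize $G$. Their longitudinal logarithms are equal and opposite. The ladder diagram contains $U_pU_q\otimes U_{-q}U_{-p}$, in which the phases cancel. The crossed diagram contains $U_pU_q\otimes U_{-p}U_{-q}$, in which they add up to $e^{-ip\times q}$. This gives the parquet equation [11,12], together with an equation for the factor $Z$ in the running mass $m_0Z$:

$$
\partial_\tau G(q)=\int_p\left[1-\cos(p\times q)\right]G(p)\,G(q-p), \tag{5}
$$

$$
\partial_\tau\ln Z=\int_qG(q). \tag{6}
$$

The bracket in Eq. (5) vanishes quadratically when either photon is soft. We may therefore put $M=0$ in this equation and write

$$
G=G_0+g,\qquad G_0=\frac{2e^{-q^2/2}}{q^2},\qquad h(r)=\int_qg(q)\cos(q\times r),\qquad n=h(0), \tag{7}
$$

with $g=0$ at $\tau=0$. The problem for $g$ then contains no parameter. In Eq. (6), however, soft photons do not cancel. Integrating Eq. (4), we find

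$$
Z(\tau)=\exp\left(L\tau+\int_0^\tau n\,d\tau'\right),\qquad L=\ln\frac{\pi e^{-\gamma_E}}{N\alpha}. \tag{8}
$$

Let us check that the omitted terms are small at fixed $\tau$. An extra photon line that brings no power of $t$ costs $\lambda$ times a transverse integral, which is at most of order $L$. A closed fermion loop needs more care. Its trace removes one transverse integration, and this gives a factor $1/M^2\sim1/\lambda$ if all the attached photons are soft. The loop with two photons is of this kind and is already included in Eq. (3). Massless two-dimensional loops with more photons cancel in the sum over orderings when the vertices commute, as in the Schwinger model. They thus contain at least one commutator, $[U_p,U_q]=O(M^2)$, which removes the enhancement.

Of the remaining effects, higher Landau levels correct the initial vertex at relative order $\lambda$. Setting $M=0$ in Eq. (5) is an error of order $M^2L$, and the $k$ dependence of Eq. (3) matters only for $t\lesssim L$. Altogether, $\tau$ is shifted by $O(\lambda L)$ and $\ln Z$ by $O(\lambda L^2)$. Both shifts vanish as $\alpha\to0$.

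Since Ref. [5] estimated the crossed diagram to be small, it is useful to check Eq. (8) against the integrals $I_1$ and $I_2$ in Eqs. (44) and (45) of the second paper there. The first is $I_1\simeq\lambda Lt$. In the second, the region $\sqrt{y_1}\ll|y_1-y_2|\ll y_1$ gives

$$
I_2\simeq\frac{\lambda^2L^2}{8}\int_1^{e^{2t}}dy\,\frac{2\ln y}{y}=\frac12I_1^2 .
$$

This has one more power of $t$ than the estimate of Ref. [5]. It is exactly the size required by $1/Z\simeq1-I_1+\frac12I_1^2-\dots$

We now turn to the vacuum energy. A momentum shell $dt$ contributes $-(N/4\pi^2)(m_0Z)^2dt$ to ${\cal E}$. The flow stops at the fermion mass $\Delta$, where $k=m_0Z$. Lower momenta add a term of order $\Delta^2$ with no large logarithm. With $t=\ln(1/\Delta)$, Eq. (2) gives

$$
m_0=\frac{\Delta}{Z},\qquad \rho=\frac{N|eB|}{2\pi^2}\,\Delta ZY,\qquad Y=\frac1\lambda\int_0^\tau\frac{Z^2(\tau')}{Z^2(\tau)}\,d\tau' , \tag{9}
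$$

with corrections of relative order $1/Y$. Using $dY/dt=1-2Y\,d\ln Z/dt$, one verifies that $dV=m_0\,d\rho$ is solved by

$$
V=\frac{N|eB|}{4\pi^2}\,\Delta^2\left(Y-\frac12\right). \tag{10}
$$

Equations (9) and (10) represent the potential parametrically.

Before using them, we compare with Ref. [4]. Put $N=1$, $\nu^2=\alpha/2\pi$ and $x=2\nu t$. The quenched ladder has $Z=1/\cos x$ [4,16], so that $Y=\sin2x/4\nu$. Equations (9) and (10) then reproduce the parametric potential of Ref. [4] at small $\nu$, with one minimum for each zero of $\cos x$. When the crossed diagrams are kept in the same quenched theory, $k$ takes the place of $M$, so that $\int_qG\simeq2t$, and $g$ is negligible at fixed $x$. Hence

$$
Z=e^{x^2/2},\qquad Y=\frac{e^{-x^2}}{2\nu}\int_0^xe^{u^2}du . \tag{11}
$$

The exponential form of $Z$ was first obtained by Loskutov and Skobelev [17]. Now $m_0$ has no zero at finite $x$, and none of the minima of the ladder potential survives.

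Returning to the unquenched theory, we find the true minimum at the singularity of Eq. (5). In the Appendix we prove that the solution exists on a finite interval $0\le\tau<\tau_*$. As $s=\tau_*-\tau\to0$, it obeys

$$
n=\frac{1+O(s^{1/3})}{s},\qquad \frac1n\exp\int_0^\tau n\,d\tau'\to z,\qquad S\equiv\int_qg^2=O(n^{5/3}), \tag{12}
$$

$$
\frac1{h(r)}=\frac1n+\left[a+o(1)\right]r^2+O(nr^4)\qquad (nr^2\ll1). \tag{13}
$$

Here $\tau_*$, $z$ and $a$ are finite, positive numbers, independent of $\alpha$ and $N$. For $s\ll1/L$ it follows that $Y\simeq s/\lambda$ and $Z\simeq Z_c/Y$, where

$$
Z_c=\frac z\lambda\,e^{L\tau_*}=\frac{\pi z}{\alpha}\left(\frac{\pi e^{-\gamma_E}}{N\alpha}\right)^{\tau_*}. \tag{14}
$$

The minimum lies at $s\sim\lambda$, where $Y\sim1$ and the logarithmic approximation no longer justifies Eq. (9). To cover this region we stop the flow at $s_1=\sqrt\lambda$, where the coupling $\lambda n_1\simeq\sqrt\lambda$ is still weak. Let $\Lambda_1$ be the corresponding momentum. Between $\Lambda_1$ and the fermion mass, exchange of $G_0$ gives only corrections of order $Ls_1\to0$.

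The remaining diagrams are built from $g$. In a rainbow diagram each line gives a factor $n$. If two lines cross, their transverse integrations give

$$
\int_p\int_qg(p)g(q)\,e^{ip\times q+ip\times u+iq\times v},
$$

where $u$ and $v$ depend on the other momenta. By the Cauchy-Schwarz and Plancherel relations, this is at most $S$ in modulus, instead of $n^2$. A closed fermion loop similarly replaces $n^2$ by $N\int_pg(p)g(p+u)\le NS$. By Eq. (12), both kinds of diagram are suppressed by $S/n^2=O(s_1^{1/3})$.

Thus the rainbow approximation becomes exact for the renormalized vertex, although it fails for the bare one. It is equivalent to the mean field treatment of a complex mass field $\Phi$, with the quadratic term

$$
\frac{N}{4\pi^2}\,(\Phi-Z_1m_0)^\dagger\,\frac1{\lambda h_1(r)}\,(\Phi-Z_1m_0). \tag{15}
$$

For constant $\Phi=\Delta$ the gap equation is $\Delta-Z_1m_0=\lambda n_1\Delta\ln(\Lambda_1/\Delta)$. Its solution at $m_0=0$ defines $m_{dyn}$. Since $Z_1/\lambda n_1\simeq Z_c$ and $Y_1\simeq1/\lambda n_1$, we obtain

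$$
m_0=\frac{\Delta}{Z_c}\ln\frac{\Delta}{m_{dyn}},\qquad
\rho=\frac{N}{2\pi^2}\left[m_0Z_1^2Y_1+\frac{Z_1(\Delta-Z_1m_0)}{\lambda n_1}\right]\simeq\frac{N}{2\pi^2}Z_c\Delta . \tag{16}
$$

The first term in the bracket comes from momenta above $\Lambda_1$. The matching scale has dropped out, and Eq. (16) is just Eq. (9) with $Y=\ln(\Delta/m_{dyn})$ and $Z=Z_c/Y$.

Equations (8)–(10) therefore hold all the way down to the minimum, for $\lambda L\ll\tau\le\tau_*$. One should set $\tau=\tau_*-\lambda\ln(\Delta/m_{dyn})$, which absorbs the higher order shift of the pole. Their relative corrections vanish as $\alpha\to0$. For $|\ln(\rho/\rho_0)|\ll1/\lambda L$ they give

$$
V(\rho)=\frac{\pi^2\rho^2}{2N|eB|Z_c^2}\left(\ln\frac{\rho^2}{\rho_0^2}-1\right),\qquad V(\rho_0)=-\frac{N|eB|m_{dyn}^2}{8\pi^2}, \tag{17}
$$

where the condensate is

$$
\rho_0=\frac{Nz}{2\pi\alpha}\left(\frac{\pi e^{-\gamma_E}}{N\alpha}\right)^{\tau_*}|eB|\,m_{dyn}. \tag{18}
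$$

For $\rho<\rho_0$, Eq. (17) describes the homogeneous continuation of the potential. The strict Legendre transform is flat there, as usual.

The potential has no other branches or minima in this range. Near $\rho_0$ this is evident from Eq. (16). Further away, $Y\gg1$ and

$$
\frac{d\ln\rho}{d\ln\Delta}=1-\frac1Y+\lambda(L+n)>0,\qquad \frac{d\ln m_0}{d\ln\Delta}=1+\lambda(L+n)>0 .
$$

Hence $V$ is single valued, increasing and convex for $\rho>\rho_0$.

The position of the pole also fixes the scale, $\ln(\sqrt{|eB|}/m_{dyn})=\pi\tau_*/\alpha+O(\ln\alpha)$. The absence of the Coulomb logarithm from the leading term is the counterpart of the estimate for metals in Ref. [14]. The prefactor of $m_{dyn}$ is not needed in Eqs. (17) and (18).

## III. The kinetic terms for composite fields

By Eq. (16), the composite fields are proportional to $\Phi$, with coefficient $N|eB|Z_c/2\pi^2$. We expand around $\Phi=m_{dyn}$ at $m_0=0$. The fermion loop does not depend on the transverse momentum $r$, because ${\rm Tr}\,U_rU_{-r}$ does not. All the dependence on $r$ comes from Eq. (15) and is given by Eq. (13). Adding the two-dimensional fermion loop and using the gap equation, we find the inverse propagators of the scalar and pseudoscalar parts of $\Phi$:

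$$
\Gamma_s=\frac{N}{8\pi^2}\left[(k^2+4m_{dyn}^2)P(k)+\frac{4a}{\lambda}r^2\right],\qquad
\Gamma_p=\frac{N}{8\pi^2}\left[k^2P(k)+\frac{4a}{\lambda}r^2\right], \tag{19}
$$

where

$$
P(k)=\int_0^1\frac{du}{m_{dyn}^2+u(1-u)k^2}.
$$

The important transverse momenta are $r^2\sim\lambda$. They lie within the range of Eq. (13), and the Landau level form factor is negligible there. A loop of $\Phi$ is consequently smaller than a fermion loop by a factor $\lambda$, up to logarithms. It is also infrared finite, because $\Phi$ propagates in four dimensions. So the fluctuations do not spoil the mean field treatment of Sec. II.

Writing $\sigma+i\pi=\rho e^{i\vartheta}$ and expanding Eq. (19) in $k^2$, we arrive at the Euclidean Lagrangian near the minimum,

$$
{\cal L}_{eff}=\frac{N|eB|}{16\pi^2}\left[\frac{(\partial_\parallel\rho)^2}{3\rho_0^2}+(\partial_\parallel\vartheta)^2+v_\perp^2\left(\frac{(\partial_\perp\rho)^2}{\rho_0^2}+(\partial_\perp\vartheta)^2\right)\right]+V(\rho), \tag{20}
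$$

$$
v_\perp^2=\frac{4\pi a}{\alpha}\,\frac{m_{dyn}^2}{|eB|}. \tag{21}
$$

These are the one-photon irreducible terms. The flavor singlet $\vartheta$ also mixes with the photon through the anomaly. For $N\ge2$, the non-singlet pseudoscalars have the same $\Gamma_p$ and do not mix. Their dispersion law is $E^2=k_3^2+v_\perp^2k_\perp^2+m_\pi^2$. For a small bare mass, the term $-m_0\rho_0\cos\vartheta$ gives $m_\pi^2=4Z_c\,m_0m_{dyn}$. To this order, the zero of $\Gamma_s$ lies at the threshold $2m_{dyn}$.

## IV. Conclusion

We have obtained the potential, Eqs. (8)–(10), and the kinetic terms, Eq. (20), to leading order in the QED coupling. Near its minimum the potential has the logarithmic shape familiar from the Nambu-Jona-Lasinio (NJL) model. Its normalization and the condensate are controlled by one quantity, $Z_c=2\pi^2\rho_0/(N|eB|m_{dyn})$:

| Approximation | Branches | $Z_c$ |
|---|---|---|
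| Quenched ladder [4] | infinitely many | $\sqrt{\pi/2\alpha}$ |
| Improved rainbow [5], $1/Z\simeq1-\lambda Lt$ | one | $\pi/(\alpha L)$ |
| All leading logarithms | one | $(\pi z/\alpha)\,(\pi e^{-\gamma_E}/N\alpha)^{\tau_*}$ |

The non-integer power has a simple origin. Soft photons hardly affect the instability, but they give $\bar\psi\psi$ the anomalous dimension $\lambda L$, which acts over the long interval $t=\tau_*/\lambda$. This effect is absent in the NJL model. On the other hand, $1/\alpha$ is proportional to $\ln(|eB|/m_{dyn}^2)$, so the velocity (21) has the same parametric form as in that model [1], as anticipated in Ref. [4].

We have not evaluated $\tau_*$, $z$ and $a$ numerically. They are determined by the convergent series constructed in the Appendix. Our formulas are asymptotic in $\alpha$, and we do not claim accuracy at the couplings used on the lattice [9].

## Appendix: The moving pole of the parquet equation

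Here we prove Eqs. (12) and (13). A dot denotes $d/d\tau$, the letters $c,C$ denote positive constants, and $\theta=\int_0^\tau n\,d\tau'$. Let $B[G,G]$ be the right hand side of Eq. (5), regarded as a bilinear form. For a test function $\varphi$,

$$
\frac d{d\tau}\int\varphi g=\int_p\int_qK\,\varphi(p+q)\,G(p)G(q),\qquad K=1-\cos(p\times q). \tag{A1}
$$

Since $K$ is even in $q$, we may replace $\varphi(p+q)$ by the mean of $\varphi(p\pm q)$. The angular average of $K$ is $w(|p||q|)$, where $w=1-J_0$ satisfies

$$
\tfrac15\min(x^2,1)\le w(x)\le\min(x^2/4,\,1.41).
$$

For the Gaussians ${\cal N}_u=u^{-1}e^{-q^2/2u}$ one has

$$
G_0=\int_0^1\frac{du}{u}\,{\cal N}_u,\qquad B[{\cal N}_u,{\cal N}_v]={\cal N}_{u+v}-\frac{{\cal N}_{(u+v)/(1+uv)}}{1+uv}.
$$

It follows that $A_0(p)\equiv\int_qKG_0=\int_0^1(1-e^{-up^2/2})\,du/u\le1+\ln(1+p^2)$, and that

$$
\dot n=\frac{\pi^2}{12}+2\int A_0g+n^2-\int hg . \tag{A2}
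$$

We also note that $h\ge-0.41n$, $\int h^2=S$ and $|\int hg|\le S$.

**1. Existence and moments.** The solution is $g=\sum_{j\ge1}\tau^jg_j$, where $(j+1)g_{j+1}=\sum_{i=0}^jB[g_i,g_{j-i}]$ and $g_0=G_0$. Every term is radial and non-negative, and $g_1>0$ for $q\ne0$. Let $\tau_*$ be the radius of convergence of the series for $n$.

Take $\omega=(1+q^2)^\beta$ with $\beta=\beta_0-2\tau>0$ and $\beta_0$ arbitrary, and put $\Omega=\int\omega g$. From $\omega(p+q)\le\omega(p)(1+|q|)^{2\beta}$ we get

$$
\int_qK\,\omega(p+q)\,G_0(q)\le\omega(p)\left[\ln(1+p^2)+C\right].
$$

This logarithm occurs twice in Eq. (A1) and is cancelled by $\dot\omega$. In the term quadratic in $g$ we use $\omega(p+q)\le C[\omega(p)+\omega(q)]$. The result is

$$
\dot\Omega\le C(1+\Omega+n\Omega),
$$

and the same holds for every partial sum of the series. Since $n\le\Omega$, we have $\tau_*>0$. If $\tau_*$ is finite, then $n\to\infty$ at $\tau_*$, because otherwise $\Omega$ would stay bounded and the series would converge beyond $\tau_*$.

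On bounded intervals, every moment of $g$ is at most $Ce^{C\theta}$. Jensen's inequality then gives, for $n\ge1$ and $j=1,2$,

$$
\int A_0g\le C(1+\theta)\,n,\qquad \int q^{2j}A_0G\le C(1+\theta)\int q^{2j}G . \tag{A3}
$$

**2. The singularity occurs at finite $\tau$.** Let $f=\min(q^2,1)$ and $b=\int fg$. Choose $0<\kappa\le1/200$ smaller than the limit of $b/n$ as $\tau\to0$. We show that $b>\kappa n$ for all $0<\tau<\tau_*$.

Let $y_2$ and $y_4$ be the integrals of $q^2G$ and $q^4G$ over $|q|<\frac12$, and let $y_0$ be the integral of $G$ over $|q|>\frac12$. The function $G_0$ contributes less than $\frac14$ to $y_2$ and more than 1 to $y_0$.

Apply Eq. (A1) with $\varphi=f-\kappa$. If both momenta are below $\frac12$, the mean of $f(p\pm q)$ is $p^2+q^2$, and $w\ge0.99\,p^2q^2/4$. Otherwise this mean is at least $\frac18$, so the mean of $\varphi$ is at least $\frac1{16}$. For $|p|<\frac12<|q|$ we have $w\ge p^2/20$. Hence

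$$
\dot b-\kappa\dot n\ge y_2\left(\frac{y_0}{160}+\frac{1.9\,y_4-\kappa y_2}{4}\right). \tag{A4}
$$

Suppose $b=\kappa n$ at some first value of $\tau$. If $y_0>40\kappa y_2$, the right hand side of Eq. (A4) is positive. If not, then $\frac14<10\kappa y_2$ and $\kappa n\le y_2+y_0\le(1+40\kappa)y_2$. The Cauchy-Schwarz inequality gives

$$
y_4\ge\frac{(y_2-\frac14)^2}{n}\ge\frac{(1-10\kappa)^2}{1+40\kappa}\,\kappa y_2\ge\tfrac34\kappa y_2 ,
$$

and the right hand side is again positive. Both cases are impossible at a first zero of $b-\kappa n$.

Since $w\ge f(p)f(q)/5$, we conclude that $\dot n\ge\kappa^2n^2/5$. Thus $\tau_*<\infty$, and $\theta\le C(1+\ln n)$ for $n\ge1$. Equations (A2) and (A3) now give

$$
\eta\equiv\frac{\dot n}{n^2}=\frac{d\ln n}{d\theta}=1-\frac1{n^2}\int hg+O\!\left(\frac{\ln n}{n}\right). \tag{A5}
$$

In particular, $\eta$ is bounded as $\tau\to\tau_*$, and so $\theta\to\infty$.

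**3. Pointwise bounds.** If $p$ and $q$ are distributed uniformly on two circles, the density of $p+q$ in our measure is $1/(\pi|p\times q|)$. Since $K\le|p\times q|$, this gives $B[g,g]\le n^2/\pi$.

Next, let $\phi$ be the angle between $p$ and $q$, and let $y=|p||q|$. Since $|q-p|^2\ge y\sin^2\phi$, we have $KG_0(q-p)\le\min(y,\,4/(y\sin^2\phi))$. The average of this over $\phi$ is at most 4, so $B[G_0,g]\le4n$. Finally, $K\le p^2q^2/2$ gives $B[G_0,G_0]\le2$.

Therefore $\dot g\le C\dot n$ and $g\le Cn$ for $n\ge1$. Splitting the integral for $h$ at $|q|=|r|^{-1/5}$ and using $|J_0(x)|\le x^{-1/2}$, we obtain

$$
S\le Cn^2,\qquad |h(r)|\le Cn\,|r|^{-2/5}. \tag{A6}
$$

**4. The vertex spreads to large momenta.** Let $\xi_Q=n^{-1}\int_{|q|<Q}g$. Define $\bar\xi=\sup_Q\limsup\xi_Q$ and $\bar\eta=\limsup\eta$, where the limits refer to $\tau\to\tau_*$. Equations (A5) and (A6) imply

$$
\bar\eta\le1+0.41\,\bar\xi\le1.41 . \tag{A7}
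$$

We show that $\bar\xi=0$. Fix $0<\epsilon<0.1$, and choose $R$ so that $|h(p)|\le\epsilon n$ for $|p|\ge R-1$.

For $F=\max(q^2-R^2,0)$, convexity in $q^2$ shows that the mean of $F(p\pm q)$ is at least $F(p)+F(q)$. Equation (A1) then gives

$$
\frac d{d\theta}\int Fg\ge2(1-\epsilon)\int Fg,\qquad\text{so that}\qquad \int q^2g\ge c\,e^{2(1-\epsilon)\theta}. \tag{A8}
$$

Comparing with Eq. (A7), we see that $n^{-1}\int q^2g\to\infty$.

Now let $D=n-h(r)$ with $|r|\le1$, and write $c_p=\cos(p\times r)$. For $\varphi(q)=1-c_q$, the mean of $\varphi(p\pm q)$ is $1-c_pc_q\ge0$, so we may drop the terms with $G_0$. In the part of the integral proportional to $\cos(p\times q)$, symmetry allows us to replace $1-c_pc_q$ by $(1-c_p)(1+c_q)$. Thus

$$
\dot D\ge D(2n-D)-\int_p(1-c_p)\left[h(p)+\frac{h(p+r)+h(p-r)}2\right]g(p).
$$

The region $|p|\ge R$ contributes at most $2\epsilon nD$ to the integral, and the region $|p|<R$ at most $r^2R^2n^2/2$. For $X=D/n$ this means

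$$
\frac{dX}{d\theta}\ge X(2-\eta-2\epsilon-X)-\frac{r^2R^2}2 . \tag{A9}
$$

Choose a value of $\tau$ beyond which $\eta\le\bar\eta+\epsilon$, and at which $\int q^2g>2R^2n/\epsilon$. At this $\tau$ we have $X>r^2R^2/2\epsilon$ for all sufficiently small $r\neq0$. As long as this inequality holds, Eq. (A9) gives $dX/d\theta\ge X(2-\bar\eta-4\epsilon-X)$. For small $r$ the inequality therefore persists, and

$$
\liminf X\ge2-\bar\eta-4\epsilon .
$$

Average $X$ over $r$ with a radial probability density that is supported in a small disc $|r|<r_1$ and has a non-negative Fourier transform. The average is at most $1-\xi_Q+r_1^2Q^2/4$. By Fatou's lemma, letting first $r_1\to0$ and then $\epsilon\to0$, we find $\bar\xi\le\bar\eta-1$. Together with Eq. (A7) this gives $\bar\xi\le0.41\,\bar\xi$, so $\bar\xi=0$.

**5. The crossed term is small.** By step 3,

$$
\dot S\le Cn^2+2\int h^3-2T,\qquad T=\int_p\int_q\cos(p\times q)\,g(p)g(q)g(p+q), \tag{A10}
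$$

where $|T|\le\int h^3$. Since $\bar\xi=0$, we have $h=o(n)$ uniformly outside any disc around the origin. With $S\le Cn^2$, this gives $\int|h|^3=o(n^3)$. Hence $\dot S=o(n^3)$ and $S=o(n^2)$, and Eq. (A5) shows that $\eta\to1$.

To get a rate we use two known inequalities. The sharp Young inequality in two dimensions [18] states that $\int g\,(g*g)\le\frac34\|g\|_{3/2}^3$. Combined with Hölder's inequality, it gives $\int h^3\le\frac34nS$. The twisted convolution, which is the convolution with the phase $e^{ip\times q}$, is bounded from $L^2\times L^2$ to $L^2$ [19]. This gives $|T|\le CS^{3/2}=o(n)S$. Therefore

$$
\frac{dS}{d\theta}\le\left[\tfrac32+o(1)\right]S+Cn .
$$

As $\ln n\sim\theta$, we obtain $S=O(n^{5/3})$ and $\eta=1+O(n^{-1/3})$. Integrating $d(1/n)/d\tau=-\eta$ gives the first relation in Eq. (12). The second follows because $d(\theta-\ln n)/d\tau=O(s^{-2/3})$ is integrable.

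**6. The dependence on $r$.** The moment $\mu_2=\int q^2G$ obeys

$$
\dot\mu_2=2\int q^2(n+A_0-h)\,G .
$$

Equation (A8) and $\eta\to1$ give $\mu_2\ge cn^{3/2}$. By Eq. (A6) and Hölder's inequality,

$$
\left|\int q^2hG\right|\le Cn\left(1+\mu_2^{4/5}n^{1/5}\right)\le Cn^{9/10}\mu_2 .
$$

With Eq. (A3), this shows that $d(\ln\mu_2-2\theta)/d\tau=O(s^{-9/10})$, which is integrable. Hence $\mu_2/4n^2$ has a finite, positive limit, which we call $a$.

For $\mu_4=\int q^4G$, the mean of $|p\pm q|^4$ is at most $p^4+q^4+6p^2q^2$. Thus

$$
\dot\mu_4\le[2.82+o(1)]\,n\mu_4+C\mu_2^2 ,
$$

and so $\mu_4=O(n^3)$. Expanding the cosine in Eq. (7), we get $h=n-[a+o(1)]n^2r^2+O(n^3r^4)$, which is Eq. (13).

Finally, the Fourier transform of Eq. (5) reads $\dot h=h^2+O(n^{5/3})$, uniformly in $r$. Fix $r=\zeta\sqrt s$ and integrate this equation from $\tau_*-js$ to $\tau_*-s$, taking the initial value from Eq. (13). Letting $s\to0$ and then $j\to\infty$, we find

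$$
s\,h(\zeta\sqrt s)\to\frac1{1+a\zeta^2}.
$$

This is the moving pole.
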